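\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{range}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Approximate Jordan chains]{Modulational instability\\ and approximate Jordan chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the normal form theorem of Bronski and Hur for periodic traveling
waves of Hamiltonian systems, and of their modulational instability criterion. We apply the
spectral projection to three explicit vectors and read off the effective dispersion matrix,
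without expanding an eigenfunction, a basis or the projection. The quadratic remainder in their
statement holds unless that matrix has a triple eigenvalue. In the excepted case we show that
it can fail, and we find the sharp exponent.
\end{abstract}

\maketitle

\section{Introduction}

We consider long wavelength perturbations of periodic traveling waves of a Hamiltonian system
\begin{equation}\label{E:ham}
u_t=J\delta H(u)
\end{equation}
on the line. The model to keep in mind is $u_t-\mathcal{M}u_x+f(u)_x=0$, where $\mathcal{M}$ is
a Fourier multiplier. It includes the Korteweg--de Vries (KdV) equation as well as nonlocal
equations, such as that of Benjamin and Ono. The linearization at a nondegenerate wave has zero
as a triple periodic eigenvalue, with a Jordan block. The problem is to follow the three
eigenvalues as the Floquet exponent $\tau$ moves away from zero.

\medskip

The question goes back to Benjamin and Feir \cite{BF} and Whitham \cite{W}. Bronski and Johnson
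\cite{BJ} answered it for generalized KdV equations. For \eqref{E:ham}, Bronski and Hur \cite{BH}
obtained the normal form
\begin{equation}\label{E:BH}
\mu_j(\tau)=iG^{-1}\mu_j^0\tau+O(\tau^2),\qquad j=1,2,3,
\end{equation}
where $G$ is a Jacobian of the mass and the momentum, and the $\mu_j^0$ are the eigenvalues of an
explicit $3\times3$ matrix $\mathbf{D}$. They appeal to \cite{BJ} for the differentiability of the
branches, substitute series for the eigenvalue and the eigenfunction, and turn the solvability
conditions at successive orders into a quadratic matrix pencil.

The closest work to ours uses Kato's perturbation theory instead: Johnson, Zumbrun and Bronski
\cite{JZB}, Benzoni-Gavage, Noble and Rodrigues \cite{BNR} and, for nonlocal equations, Clarke,
Marangell and Perkins \cite{CMP}; see also \cite{BHJ,JP,KR}. In that approach one continues bases
of the right and left generalized kernels in $\tau$ and expands the matrix of the operator to
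second order. Derivatives of the unknown bases enter the expansion, and they must be computed or
shown to cancel. A rescaling of the translation mode then removes the Jordan block.

\medskip

Here we keep the spectral projection and the rescaling, and we dispense with the steps between
them. We let the operator act on three explicit vectors \emph{before} projecting. The projection
commutes with the operator, so the three resulting identities survive exactly. They give the
rescaled matrix at once, and its limit requires only the continuity of the projection. No left
basis is continued, no derivative of a basis occurs, and parity plays no role. The whole
calculation is \eqref{E:chain}--\eqref{E:N0} below.

The ingredients are not new. The corrected translation mode appears in \cite{BNR,CMP}, where it
comes out of the expansion. The rescaling is used in \cite{JZB,BNR,KR} and is classical for
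matrices (see \cite{MBO}). Projecting approximate eigenfunctions is a standard device of
semiclassical analysis (see \cite{HS}).

\medskip

One correction to \eqref{E:BH} is necessary. In \cite{BH} it is stated regardless of the
multiplicities of the $\mu_j^0$. We prove it for simple and double eigenvalues. For a triple
eigenvalue it is false in general, and the sharp remainder is $O(|\tau|^{5/3})$. The leading term
and the instability criterion hold in all cases.

Section~\ref{S:theory} contains the complete proof. Section~\ref{S:frac} applies the argument to
fractional dispersion, where the operator is not smooth in $\tau$. Section~\ref{S:triple} gives
the counterexample at a triple eigenvalue.

\section{Hamiltonian framework}\label{S:theory}

We first recall the setting of \cite{BH}, then reduce the spectral problem to a $3\times 3$
matrix, and finally draw the conclusions.

\subsection{Preliminaries}

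In \eqref{E:ham}, $J$ is a real, skew-symmetric linear operator that does not depend on $u$, and
$\delta$ is the variational derivative. We write $L^2$ for the complex space $L^2_{per}([0,T])$.
Its inner product $\ip{\cdot}{\cdot}$ is linear in the second argument.

\begin{assumption}[Momentum and mass]\label{A:PM}
The Hamiltonian $H$ and two further conserved quantities $P$ and $M$ are real, smooth and
translation invariant, with
\[
J\delta P(u)=u_x,\qquad \ker J=\spn\{\delta M(u)\}.
\]
\end{assumption}

Traveling waves are critical points of $E=H-cP-aM$. Along a family of them, we regard $P$ and
$M$, taken over one period, as functions of the parameters.

\begin{assumption}[Nondegenerate waves]\label{A:wave}
The wave $u$ belongs to a smooth family $u(\cdot\,;c,a)$ of $T$-periodic solutions of
$\delta E=0$. With $A=\delta^2E(u)$,
\[
u_x\neq0,\qquad \ker A=\spn\{u_x\},\qquad G:=M_cP_a-M_aP_c\neq0.
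\]
\end{assumption}

In \cite{BH} the waves are also even and depend smoothly on $T$. Neither property is needed in
this section.

The linearized operator is $\cL=JA$, and $u$ is \emph{unstable} if $\cL$ has
$L^2(\mathbb{R})$-spectrum with positive real part. Conjugating each factor by $e^{i\tau x}$
gives the Bloch operators
\[
\cL_\tau=e^{-i\tau x}\cL e^{i\tau x}=J_\tau A_\tau\qquad\text{on }L^2,
\]
where $J_\tau$ is skew-symmetric and $A_\tau$ is symmetric. The discreteness of their spectrum
and their expansion in powers of $\tau$ are taken as part of the framework in \cite{BH}. We record
the precise meaning.

\begin{assumption}[Bloch operators]\label{A:bloch}
For $|\tau|$ small, the $\cL_\tau$ are closed and have a common dense domain $X$, which carries the
graph norm of $L_0:=\cL_0$. The spectrum of $L_0$ consists of isolated eigenvalues of finite
algebraic multiplicity. As a bounded operator from $X$ to $L^2$, $\cL_\tau$ is smooth in $\tau$,
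with Taylor expansion
\begin{equation}\label{E:taylor}
\cL_\tau=L_0+\epsilon L_1+\tfrac12\epsilon^2L_2+\cdots,\qquad \epsilon:=i\tau.
\end{equation}
\end{assumption}

As usual in Floquet theory, an eigenvalue of $\cL_\tau$ belongs to the spectrum of $\cL$. Indeed,
if $\phi$ is an eigenfunction, Plancherel's theorem shows that the wave packets
$\int_{\tau-s}^{\tau+s}e^{i\sigma x}\phi\,d\sigma$ are approximate eigenfunctions of $\cL$ as
$s\to0$.

\medskip

We use the following textbook facts \cite[Sections I.4.6 and III.6.4--6.6]{K}. Let $S$ be closed
and densely defined, and let a circle $\Gamma$ about the origin avoid its spectrum. Then
$\Pi=\frac1{2\pi i}\oint_\Gamma(z-S)^{-1}dz$ is a projection that maps into the domain of $S$ and
commutes with $S$. The restrictions of $S$ to $\ran\Pi$ and $\ker\Pi$ carry the spectrum inside
and outside $\Gamma$, respectively. If $\Pi$ has finite rank, its range is the sum of the
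generalized eigenspaces for the eigenvalues inside $\Gamma$, and the eigenvalues of the adjoint
$S^\dagger$ inside $\Gamma$ are their conjugates, with the same multiplicities. Lastly,
projections at distance less than one have equal rank.

Fix $\Gamma$ so small that it meets or encloses no nonzero eigenvalue of $L_0$, and let $\Pi_\tau$
be the projection for $\cL_\tau$. By the Neumann series, $\Pi_\tau$ is defined and smooth for
$|\tau|$ small. Hence its rank is constant.

\medskip

Following \cite{BH}, let
\[
v_1=u_a,\quad v_2=u_x,\quad v_3=u_c,\qquad
w_1=M_c\,\delta P-P_c\,\delta M,\quad w_3=P_a\,\delta M-M_a\,\delta P.
\]
Differentiation of $\delta E=0$ gives $Av_1=\delta M$, $Av_2=0$ and $Av_3=\delta P$. Thus
\begin{equation}\label{E:jordan}
L_0v_1=0,\qquad L_0v_2=0,\qquad L_0v_3=v_2.
\end{equation}

\begin{lemma}[The generalized kernel]\label{L:kernel}
The vectors $v_1,v_2,v_3$ form a basis of $\ran\Pi_0$. For every $g\in L^2$,
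\begin{equation}\label{E:Pi0}
\Pi_0g-G^{-1}\ip{w_1}{g}v_1-G^{-1}\ip{w_3}{g}v_3\in\spn\{v_2\}.
\end{equation}
Moreover $\ran L_0=\{w_1,w_3\}^\perp$.
\end{lemma}

\begin{proof}
Let $j=1,3$. Since $Jw_j$ is a multiple of $u_x$, we have
$\ip{w_j}{L_0\phi}=-\ip{AJw_j}{\phi}=0$ for all $\phi\in X$. In particular $\ip{w_j}{v_2}=0$.
Together with the chain rule this gives $\ip{w_j}{v_k}=G\delta_{jk}$ for $k=1,2,3$. As $G\neq0$
and $v_2\neq0$, the $v_k$ are independent.

Their span $V$ lies in $\ker L_0^2$. Conversely, suppose $L_0\phi\in V$. Orthogonality to $w_1$
and $w_3$ forces $L_0\phi=sv_2$ for some $s$. Then $A(\phi-sv_3)$ lies in $\ker J$, so it equals
$tAv_1$ for some $t$. Hence $\phi-sv_3-tv_1\in\ker A$, and $\phi\in V$. By induction
$\ker L_0^n\subset V$ for all $n$, so $\ran\Pi_0=V$.

Since $L_0$ is invertible on $\ker\Pi_0$, we have $g-\Pi_0g\in\ran L_0$. Therefore
$\ip{w_j}{\Pi_0g}=\ip{w_j}{g}$, which proves \eqref{E:Pi0}. If $g\perp w_1,w_3$, then $\Pi_0g$ is a
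multiple of $v_2=L_0v_3$, so $g\in\ran L_0$.
\end{proof}

\subsection{Jordan chain perturbation and the normal form}\label{SS:main}

The last hypothesis of \cite{BH} is
\begin{equation}\label{E:solv}
\ip{w_1}{L_1v_2}=\ip{w_3}{L_1v_2}=0.
\end{equation}
By Lemma~\ref{L:kernel}, it provides $\psi\in X$ with
\begin{equation}\label{E:psi}
L_0\psi+L_1v_2=0.
\end{equation}
Subtracting a multiple of $v_1$, we arrange that $\ip{w_1}{\psi}=0$. The \emph{effective
dispersion matrix} of \cite{BH} is
\[
\mathbf{D}=\begin{pmatrix}
0&-Gc_{32}&b_{33}\\ -1&b_{32}&0\\ b_{22}&-Gc_{22}-b_{22}b_{32}&b_{23}
\end{pmatrix},
\]
where\footnote{In \cite{BH}, $\psi$ is written $-L_0^{-1}L_1v_2$. It is determined here up to a
multiple of $v_2$, which changes none of the six numbers, by \eqref{E:solv}. The term
$-\ip{w_3}{\psi}$ also appears there as $\ip{w_2}{L_1v_2}$, where $L_0^\dagger w_2=w_3$. The two
are equal by \eqref{E:psi}.}
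\begin{alignat*}{3}
b_{23}&=\ip{w_1}{L_1v_1},\quad& c_{22}&=\ip{w_1}{L_1\psi+\tfrac12L_2v_2},\quad&
b_{22}&=\ip{w_1}{L_1v_3},\\
b_{33}&=\ip{w_3}{L_1v_1},\quad& c_{32}&=\ip{w_3}{L_1\psi+\tfrac12L_2v_2},\quad&
b_{32}&=\ip{w_3}{L_1v_3-\psi}.
\end{alignat*}

\medskip

Consider the three vectors
\[
\phi_1=v_1,\qquad \phi_2=v_2+\epsilon\psi,\qquad \phi_3=v_3.
\]
By \eqref{E:taylor}, \eqref{E:jordan} and \eqref{E:psi},
\begin{equation}\label{E:chain}
\cL_\tau\phi_1=\epsilon r_1,\qquad \cL_\tau\phi_2=\epsilon^2r_2,\qquad
\cL_\tau\phi_3=\phi_2+\epsilon r_3,
\end{equation}
where the $r_k(\tau)\in L^2$ are smooth, by Taylor's theorem, and
\begin{equation}\label{E:r}
r_1(0)=L_1v_1,\qquad r_2(0)=L_1\psi+\tfrac12L_2v_2,\qquad r_3(0)=L_1v_3-\psi.
\end{equation}

Now project. The vectors $e_k=\Pi_\tau\phi_k$ tend to $v_k$ as $\tau\to0$, so they form a basis of
the three dimensional space $\ran\Pi_\tau$. Write
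\[
\Pi_\tau r_k=n_{1k}e_1+n_{2k}e_2+n_{3k}e_3.
\]
The $n_{jk}(\tau)$ are smooth, because the Gram matrix of the $e_j$ is smooth and invertible.
Since $\Pi_\tau$ commutes with $\cL_\tau$, the identities \eqref{E:chain} hold with $e_k$ and
$\Pi_\tau r_k$ in place of $\phi_k$ and $r_k$. For $\tau\neq0$ they say that the matrix of
$\epsilon^{-1}\cL_\tau$ in the basis $e_1,\ \epsilon^{-1}e_2,\ e_3$ is exactly
\begin{equation}\label{E:N}
\mathbf{N}(\tau)=\begin{pmatrix}
n_{11}&n_{12}&n_{13}\\
\epsilon n_{21}&\epsilon n_{22}&1+\epsilon n_{23}\\
n_{31}&n_{32}&n_{33}
\end{pmatrix}.
\end{equation}
This is smooth through $\tau=0$. By \eqref{E:Pi0}, $Gn_{jk}(0)=\ip{w_j}{r_k(0)}$ for $j=1,3$.
Hence
\begin{equation}\label{E:N0}
G\,\mathbf{N}(0)=\begin{pmatrix}b_{23}&c_{22}&b_{22}\\0&0&G\\b_{33}&c_{32}&b_{32}\end{pmatrix}
=\mathbf{S}\mathbf{D}\mathbf{S}^{-1},\qquad
\mathbf{S}=\begin{pmatrix}0&0&1\\0&-G&0\\1&-b_{32}&0\end{pmatrix}.
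\end{equation}

Thus the eigenvalues of $\cL_\tau$ inside $\Gamma$ are $i\tau$ times the roots of
\[
p_\tau(\lambda)=\det(\lambda\mathbf{I}-\mathbf{N}(\tau)),
\]
and the roots of $p_0$ are the eigenvalues of $G^{-1}\mathbf{D}$. Simple roots depend smoothly on
$\tau$, so this proves \eqref{E:BH} for every simple eigenvalue of $\mathbf{D}$. By continuity of
roots, it proves \eqref{E:BH} with remainder $o(\tau)$ in all cases.

\medskip

To estimate the remainder at a repeated eigenvalue we use the familiar symmetries of a
Hamiltonian spectrum.

\begin{lemma}[Symmetry]\label{L:sym}
The coefficients of $p_\tau$ are real and even in $\tau$.
\end{lemma}

\begin{proof}
By continuity we may take $\tau\neq0$. Let $W$ be the generalized eigenspace of an eigenvalue
$\mu\neq0$ of $\cL_\tau$ inside $\Gamma$. For $\phi\in W$ and $\eta\in X$,
\[
\ip{A_\tau\phi}{\cL_\tau\eta}=-\ip{\cL_\tau\phi}{A_\tau\eta}=-\ip{A_\tau\cL_\tau\phi}{\eta}.
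\]
So $\cL_\tau^\dagger A_\tau=-A_\tau\cL_\tau$ on $W$. Also $A_\tau$ is injective on $W$, because
$J_\tau A_\tau$ is. Hence $-\mu$ is an eigenvalue of $\cL_\tau^\dagger$, and $-\bar\mu$ one of
$\cL_\tau$, of multiplicity at least $\dim W$. Exchanging $\mu$ and $-\bar\mu$ shows that their
multiplicities agree. If $\mu=i\tau\lambda$ then $-\bar\mu=i\tau\bar\lambda$, so $p_\tau$ is real.

Since $\cL$ is real, complex conjugation takes $\cL_\tau$ to $\cL_{-\tau}$ and the eigenvalue
$i\tau\lambda$ to $i(-\tau)\bar\lambda$. Therefore $p_{-\tau}=\overline{p_\tau}=p_\tau$.
\end{proof}

\begin{theorem}[Normal form]\label{T:main}
Suppose that Assumptions \ref{A:PM}--\ref{A:bloch} and \eqref{E:solv} hold. Let
$\mu_1^0,\mu_2^0,\mu_3^0$ be the eigenvalues of $\mathbf{D}$, and let $d_j$ be the algebraic
multiplicity of $\mu_j^0$. For $|\tau|$ small, the spectrum of $\cL_\tau$ near the origin consists
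of exactly three eigenvalues, counted with multiplicity. They may be labeled so that
\begin{equation}\label{E:main}
\mu_j(\tau)=iG^{-1}\mu_j^0\tau+O\big(|\tau|^{1+2/d_j}\big),\qquad j=1,2,3.
\end{equation}
In particular, \eqref{E:BH} holds whenever $\mathbf{D}$ has no triple eigenvalue.
\end{theorem}

\begin{proof}
Only the remainder is left. Being smooth and even in $\tau$, the coefficients of $p_\tau-p_0$ are
$O(\tau^2)$. Hence, in a fixed neighborhood of $\lambda_j=G^{-1}\mu_j^0$,
\[
|p_\tau(\lambda)-p_0(\lambda)|\leq C\tau^2,\qquad
|p_0(\lambda)|\geq C^{-1}|\lambda-\lambda_j|^{d_j}
\]
for some $C>0$. Choose $R$ with $R^{d_j}>C^2$. For small $\tau\neq0$, Rouch\'e's theorem gives
exactly $d_j$ roots of $p_\tau$ in the disc $|\lambda-\lambda_j|<R|\tau|^{2/d_j}$. Multiplying
them by $i\tau$ gives \eqref{E:main}.
\end{proof}

Expanding the determinant, we find
\[
\det(\mathbf{D}-\lambda G\mathbf{I})=-G^3p_0(\lambda)=-G^3\lambda^3+D_2\lambda^2+D_1\lambda+D_0,
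\]
where
\begin{gather*}
D_2=G^2(b_{23}+b_{32}),\qquad D_1=G(b_{22}b_{33}-b_{23}b_{32}+Gc_{32}),\\
D_0=G(c_{22}b_{33}-c_{32}b_{23}).
\end{gather*}

\begin{corollary}[Instability criterion]\label{C:index}
Under the hypotheses of Theorem~\ref{T:main}, the wave is unstable to long wavelength
perturbations if $\mathbf{D}$ has a nonreal eigenvalue. This happens exactly when
\[
\Delta:=D_2^2D_1^2+4G^3D_1^3-4D_2^3D_0-27G^6D_0^2-18G^3D_2D_1D_0<0.
\]
\end{corollary}

\begin{proof}
The cubic above is real, and $\Delta$ is its discriminant. So $\Delta<0$ if and only if it has a
conjugate pair of nonreal roots. Let $\lambda_j$ be the one in the lower half plane. Then
$\operatorname{Re}\mu_j(\tau)=-\tau\operatorname{Im}\lambda_j+o(\tau)>0$ for all small $\tau>0$.
\end{proof}

\section{Application: fractional dispersion}\label{S:frac}

The principal example in \cite{BH} is
\begin{equation}\label{E:fKdV}
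u_t-\Lambda^\alpha u_x+f(u)_x=0,\qquad \Lambda=\sqrt{-\partial_x^2},\quad 0<\alpha\leq2.
\end{equation}
Here $J=\partial_x$, $\delta M=1$, $\delta P=u$ and $A=\Lambda^\alpha-f'(u)-c$. The kinetic energy
is $K=\frac12\int_0^Tu\Lambda^\alpha u\,dx$. We suppose that $f$ is smooth, that $u(x;c,a,T)$ is
smooth in all its variables, and that Assumption~\ref{A:wave} holds.

\subsection{The singular Fourier mode}

The operator $\cL_\tau$ is the skew-adjoint multiplier with symbol $i(\xi+\tau)|\xi+\tau|^\alpha$,
$\xi\in\frac{2\pi}T\mathbb{Z}$, plus an operator of lower order. It is therefore closed on
$X=H^{1+\alpha}_{per}$, with compact resolvent. For $\alpha<2$, however, the symbol is not smooth
in $\tau$ at $\xi=0$. Separating this mode gives
\[
\cL_\tau=\widetilde{\cL}_\tau+\epsilon|\tau|^\alpha Q,
\]
where $Q$ takes the mean and $\widetilde\cL_\tau$ is smooth. We let $L_1,L_2$ be the Taylor
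coefficients of $\widetilde\cL_\tau$, so that\footnote{On the nonzero modes
$L_2=-\alpha(\alpha+1)\Lambda^{\alpha-2}\partial_x$. This agrees with $L_2=-6\partial_x$ for KdV in
\cite[Section 2.2]{BH}. The opposite sign is printed in \cite[Sections 3.3 and 5]{BH}.}
\begin{equation}\label{E:L12}
L_1=A+\alpha\Lambda^\alpha,\qquad L_2u_x=\alpha(\alpha+1)\Lambda^\alpha u.
\end{equation}
Then $L_1v_2=\alpha\Lambda^\alpha u_x$ is orthogonal to $1$ and $u$, and \eqref{E:solv} holds.

\begin{proposition}[Normal form for fractional dispersion]
For \eqref{E:fKdV}, the expansion \eqref{E:main} holds with remainder $o(\tau)$, and with remainder
$O(|\tau|^{1+\min(\alpha,1)})$ if $\mu_j^0$ is simple. The conclusion of Corollary~\ref{C:index}
holds unchanged.
\end{proposition}

\begin{proof}
Since $Qv_2=0$, the singular term only adds $|\tau|^\alpha Qv_1$, $|\tau|^\alpha Q\psi$ and
$|\tau|^\alpha Qv_3$ to $r_1$, $r_2$ and $r_3$ in \eqref{E:chain}. Also $\Pi_\tau=\Pi_0+O(\tau)$.
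Thus \eqref{E:N} and \eqref{E:N0} hold, with
$\mathbf{N}(\tau)=\mathbf{N}(0)+O(|\tau|^{\min(\alpha,1)})$. Roots of a monic polynomial are
continuous in its coefficients, and simple roots are locally Lipschitz. The proofs of
Lemma~\ref{L:sym} and Corollary~\ref{C:index} apply as they stand.
\end{proof}

\subsection{The index in terms of conserved quantities}

A solution of \eqref{E:psi} comes from dilation, as in the Pohozaev identity of \cite{BH}. The
function $u^s(x)=u(x/s;c,a,T/s)$ has period $T$ and solves
$s^\alpha\Lambda^\alpha u^s-f(u^s)-cu^s=a$. Hence $\psi=\partial_su^s|_{s=1}$ satisfies
$A\psi=-\alpha\Lambda^\alpha u$, which implies \eqref{E:psi}. We need not normalize $\psi$. Indeed
\eqref{E:N} is valid for any solution of \eqref{E:psi}, and $p_\tau$ does not depend on the basis.

The mass, momentum and kinetic energy of $u^s$ are $sM$, $sP$ and $s^{1-\alpha}K$, evaluated at the
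period $T/s$. Differentiating at $s=1$ gives
\[
\ip{1}{\psi}=M-TM_T,\quad \ip{u}{\psi}=P-TP_T,\quad
\ip{\Lambda^\alpha u}{\psi}=(1-\alpha)K-TK_T.
\]
By \eqref{E:r} and \eqref{E:L12},
\[
r_1(0)=1+\alpha\Lambda^\alpha u_a,\quad
r_2(0)=\alpha\Lambda^\alpha\big(\psi+\tfrac{\alpha-1}2u\big),\quad
r_3(0)=u+\alpha\Lambda^\alpha u_c-\psi.
\]
By Lemma~\ref{L:kernel}, $r_k(0)-n_{1k}(0)u_a-n_{3k}(0)u_c$ is orthogonal to $w_1,w_3$, hence to
$1$ and $u$. Written out, this is
\[
\begin{pmatrix}M_a&0&M_c\\0&1&0\\P_a&0&P_c\end{pmatrix}\mathbf{N}(0)=
\begin{pmatrix}T&0&TM_T\\0&0&1\\M+\alpha K_a&-\alpha TK_T&P+TP_T+\alpha K_c\end{pmatrix}.
\]
The first matrix has determinant $-G\neq0$. So $p_0$, and with it $\Delta$, is expressed through
$T$, $K$, $P$, $M$ and their first derivatives.

\section{Application: a triple eigenvalue}\label{S:triple}

We show that the exception in Theorem~\ref{T:main} cannot be removed.

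\begin{proposition}[Sharpness]
There is a scalar equation \eqref{E:ham} with a family of even waves, smooth in $(c,a,T)$, and a
wave in this family for which Assumptions \ref{A:PM}--\ref{A:bloch} and \eqref{E:solv} hold,
$\mu_1^0=\mu_2^0=\mu_3^0=0$, and
\[
|\mu_1(\tau)\mu_2(\tau)\mu_3(\tau)|=|\tau|^5(1-\tau^2)\qquad\text{for $|\tau|$ small}.
\]
Consequently \eqref{E:BH} fails, and the exponent $5/3$ in \eqref{E:main} is optimal.
\end{proposition}

\begin{proof}
Let $\mathcal{M}$ have a smooth, real, even symbol that equals $\xi$ near $\xi=1$ and equals
$\xi^2$ for $|\xi|\notin(\frac12,\frac32)$. Let $\chi\in C_c^\infty((\frac12,\frac32))$ be real and
equal to one near $1$, and let $\chi_\pm$ be the multipliers with symbols $\chi(\pm\xi)$. Take
$J=\partial_x$, $P=\frac12\int u^2$, $M=\int u$ and
\[
H=\int\Big(\frac12u\mathcal{M}u+\beta u|z|^2-\frac12|z|^4\Big)dx,
\qquad z=\chi_+u,\quad\beta=\frac1{\sqrt2}.
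\]
Assumption~\ref{A:PM} holds, and
\[
\delta H=\mathcal{M}u+\beta|z|^2+2\operatorname{Re}\chi_+\big((\beta u-|z|^2)z\big).
\]
For $u=h+2\sqrt\rho\cos kx$, with $k=2\pi/T$ near $1$, we have $z=\sqrt\rho\,e^{ikx}$. Hence
$\delta H=cu+a$, and
\[
c=k+\beta h-\rho,\quad a=\beta\rho-ch,\qquad M=Th,\quad P=T(\tfrac12h^2+\rho).
\]
We take $(h,\rho,k)=(0,1,1)$, so that $c=0$. There the Jacobians of $(c,a)$ and $(M,P)$ with
respect to $(h,\rho)$ are $\beta^2$ and $T^2$. Thus $(c,a,T)$ parametrize the family smoothly, and
$G=T^2/\beta^2\neq0$.

Linearizing at $u=2\cos x$, and writing $q=e^{-ix}\chi_+v+e^{ix}\chi_-v$, we obtain
\[
Av=\mathcal{M}v+\beta q+\sum_\pm\chi_\pm\big((\beta v-q)e^{\pm ix}+(\beta u-1)\chi_\pm v\big).
\]
For $|\tau|$ small it follows that $A_\tau e^{inx}=(n+\tau)^2e^{inx}$ when $|n|\geq2$. The span of
$e^{-ix},1,e^{ix}$ is invariant, and on it
\[
A_\tau=\begin{pmatrix}-1-\tau&\beta&-1\\ \beta&\tau^2&\beta\\-1&\beta&-1+\tau\end{pmatrix},
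\qquad
J_\tau=i\begin{pmatrix}\tau-1&0&0\\0&\tau&0\\0&0&\tau+1\end{pmatrix}.
\]
So $\ker A_0=\spn\{\sin x\}$, and Assumptions \ref{A:wave} and \ref{A:bloch} hold, with
$X=H^3_{per}$. Applying $J_\tau A_\tau$ to the vector $(1,0,-1)$ shows that $L_1v_2=v_2$, which
gives \eqref{E:solv}.

The three small eigenvalues are those of this block. The characteristic polynomial of
$(i\tau)^{-1}J_\tau A_\tau$ on it is
\[
p_\tau(\lambda)=\lambda^3-\tau^2\lambda^2-\tau^2\lambda-\tau^2(1-\tau^2).
\]
Hence $p_0(\lambda)=\lambda^3$, and the product of the roots of $p_\tau$ is $\tau^2(1-\tau^2)$.
Multiplying each root by $i\tau$ completes the proof.
\end{proof}

\end{document}
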